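\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage{hyperref}

\newcommand{\CH}{\mathsf{CH}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ll}{\mathrm{L}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\Dc}{\boldsymbol{\mathscr{D}}_{\mathrm{c}}}
\newcommand{\leqc}{\leq_{\mathrm{c}}}
\newcommand{\eqc}{=_{\mathrm{c}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sg}{\mathbb{S}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\setlist[enumerate]{label={\upshape(\alph*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
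\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Well-founded semi-lattices of constructibility degrees]{Uncountable well-founded semi-lattices of constructibility degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E35, Secondary 03E45, 03E15}
\keywords{Constructibility degrees, initial segments, proper forcing, minimal idempotents, breadth}

\begin{abstract}
We extend Adamowicz's realization theorem to semi-lattices of arbitrary cardinality. A constructible well-founded upper semi-lattice is isomorphic to the constructibility degrees of reals in a generic extension of \(\Ll\) if and only if it is \(\sigma\)-directed. For lattices, and more generally for \(\sigma\)-complete semi-lattices, we also determine exactly when the extension can preserve all cofinalities.
\end{abstract}
\maketitle

\section{Introduction}

In 1971 Sacks~\cite{Sac71} constructed a generic extension of \(\Ll\) whose reals fall into exactly two degrees of constructibility. This raised the problem of deciding which upper semi-lattices can occur as the order \(\Dc\) of the constructibility degrees of reals. Adamowicz realized all finite lattices~\cite{Ada76} and then, as initial segments, all countable constructible well-founded upper semi-lattices~\cite{Ada77}. Groszek and Shore~\cite{GS88} treated the countable constructible dual algebraic lattices. Some restriction on descending sequences is needed: by a theorem of Lubarsky~\cite{Lub87}, the chain \(\omega+\omega^*\) does not occur. See~\cite[\S1]{KS10} for the history and the scope of these results.

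For the Turing degrees, Abraham and Shore~\cite{AS86} carried the theory of initial segments up to size \(\aleph_1\). For \(\Dc\), the known uncountable examples come from particular forcing notions, mostly products and generalized iterations of Sacks forcing~\cite{BL79,Gro94,Kan99,Not25,Not26}. Farrington~\cite{Far82} realized bounded well-founded lattices of any size, but by degrees of uncountable sets of ordinals, in models with no new reals. Andretta and Notaro~\cite[\S2.2]{AN} point out that a general theorem for uncountable semi-lattices of degrees of reals is missing. We prove one.

\begin{theorem}\label{th:A}
Let \(P\in\Ll\) be a well-founded upper semi-lattice. The following are equivalent:
\begin{enumerate}
\item In \(\Ll\), every countable subset of \(P\) has an upper bound.
\item \(\Dc\cong P\) in some generic extension of \(\Ll\).
\item \(\Dc\cong P\) in some extension of \(\Ll\) by a proper forcing.
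\end{enumerate}
If \(|P|\le\aleph_1\) in \(\Ll\), the forcing in \textup{(c)} can be chosen to preserve all cofinalities.
\end{theorem}

A degree has at most \(\aleph_1\) predecessors, so for larger \(P\) cardinals must sometimes be collapsed. If countable joins exist, this is the only obstruction to preserving them.

\begin{theorem}\label{th:B}
Let \(P\in\Ll\) be a well-founded upper semi-lattice which is \(\sigma\)-complete in \(\Ll\). The following are equivalent:
\begin{enumerate}
\item In \(\Ll\), every element of \(P\) has at most \(\aleph_1\) predecessors.
\item \(\Dc\cong P\) in some cofinality-preserving generic extension of \(\Ll\).
\end{enumerate}
Moreover, the extension in \textup{(b)} can be chosen so that whenever \(x_0,\dots,x_n\in\R\) and \(x_0\in\Ll[x_1,\dots,x_n]\), there is a continuous \(\Phi\colon\R^n\to\R\) coded in \(\Ll\) with \(x_0=\Phi(x_1,\dots,x_n)\).
\end{theorem}

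Applying Theorem~\ref{th:A} after adjoining a top element, and Theorem~\ref{th:B} to lattices, we obtain:

\begin{corollary}
Let \(P\in\Ll\) be a well-founded upper semi-lattice.
\begin{enumerate}
\item \(P\) is isomorphic to an ideal of \(\Dc\) in some generic extension of \(\Ll\).
\item If \(P\) is a lattice, then \(\Dc\cong P\) in a cofinality-preserving generic extension of \(\Ll\) if and only if, in \(\Ll\), it is \(\sigma\)-directed and its principal ideals have size at most \(\aleph_1\).
\end{enumerate}
\end{corollary}

Theorem~\ref{th:B} places no bound on \(|P|\), so it turns questions about \(\Dc\) with a large continuum into questions about lattices. As an illustration, we answer the three questions of~\cite[\S\S5.2--5.3]{AN} positively (Corollary~\ref{cor:breadth}).

Theorem~\ref{th:B} uses lattice tables and interpolants, which come from J\'onsson~\cite{Jon53} and from the theory of the Turing degrees~\cite{Ler83}, together with countable supports as in~\cite{BL79,Kan99}. Its main difficulty is the \(\aleph_2\)-chain condition. Theorem~\ref{th:A} must deal with pairs that have no meet. For it we use conditions whose sets of branches need not be compact, and we control them with minimal idempotent ultrafilters, a tool borrowed from the Ramsey theory of words~\cite{Car88,BBH94}. We do not know whether cardinals can be preserved for semi-lattices of size above \(\aleph_1\) that are not \(\sigma\)-complete.

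Section~\ref{sec:pre} collects the preliminaries. Section~\ref{sec:forcing} defines two forcing notions and proves what is common to both. Theorems~\ref{th:B} and~\ref{th:A} are proved in Sections~\ref{sec:complete} and~\ref{sec:general}, which are independent of each other. Section~\ref{sec:breadth} contains the application, and Section~\ref{sec:open} some open questions.

\subsection*{Notation}
All upper semi-lattices have a least element \(0\), and \({\downarrow}a=\{b\mid b\le a\}\). Unless \(\R\) is mentioned, a real is an element of \(2^\omega\). We write \(x\approx_m x'\) if the reals \(x,x'\) have the same first \(m\) digits.

\section{Preliminaries}\label{sec:pre}

\subsection{Constructibility degrees}
For reals \(x,x'\) let \(x\leqc x'\) mean \(x\in\Ll[x']\). The associated equivalence relation is \(\eqc\), and the quotient order is \(\Dc\). An upper semi-lattice is \emph{\(\sigma\)-directed} if its countable subsets have upper bounds, and \emph{\(\sigma\)-complete} if they have least upper bounds. A well-founded \(\sigma\)-directed lattice is \(\sigma\)-complete, because in a lattice a minimal upper bound is least.

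The order \(\Dc\) is always \(\sigma\)-directed, and its principal ideals have size at most \(\aleph_1\). This proves (b)\(\Rightarrow\)(a) in Theorems~\ref{th:A} and~\ref{th:B}. For the converses \emph{we work in \(\Ll\), and fix a well-founded \(\sigma\)-directed upper semi-lattice \(P\)}.

\subsection{Coordinates}
A regular Hausdorff space is \emph{splendid} if it is countably compact and locally countable, and its countable subsets have countable closures. An example is \(\omega_1\).

\begin{theorem}[Juh\'asz--Nagy--Weiss \cite{JNW79}; see also \cite{JSS88}]
In \(\Ll\) there are splendid spaces of arbitrarily large cardinality.
\end{theorem}

\begin{lemma}\label{lem:coord}
There are a set \(S\), a family \(\K\) of countable subsets of \(S\), and a map \(\rho\colon\K\to P\) such that:
\begin{enumerate}
\item \(\K\) is closed under finite unions and differences, and every countable subset of \(S\) is included in a member of \(\K\).
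\item \(\K(D)=\{T\in\K\mid T\subseteq D\}\) is countable for every \(D\in\K\).
\item \(\rho(\emptyset)=0\) and \(\rho(T\cup T')=\rho(T)\vee\rho(T')\).
\item Every \(a\in P\) is \(\rho(\{\alpha\})\) for uncountably many singletons \(\{\alpha\}\in\K\).
\end{enumerate}
If \(|P|\le\aleph_1\), we can take \(S=\omega_1\).
\end{lemma}

\begin{proof}
Let \(S=\omega_1\) if \(|P|\le\aleph_1\), and otherwise let \(S\) be a splendid space of size greater than \(2^{2^{|P|}}\). Let \(\K\) consist of the compact open sets. Closures of countable sets are countable and compact. A countable compact Hausdorff space is scattered and zero-dimensional, and has countably many clopen subsets. Hence \(S\) is scattered, \(\K\) is a base consisting of countable sets, and (a), (b) hold.

The isolated points are dense, so there are at least \(|P|+\aleph_1\) of them. Let \(\pi\) map them onto \(P\) with uncountable fibres. For each \(\alpha\in S\) choose a neighbourhood \(K_\alpha\in\K\) whose other points have smaller Cantor--Bendixson rank. Extend \(\pi\) to \(S\) by recursion on the rank, letting \(\pi(\alpha)\) be an upper bound of \(\pi[K_\alpha\setminus\{\alpha\}]\). Each \(T\in\K\) is covered by finitely many \(K_\alpha\) with \(\alpha\in T\). So \(\pi[T]\) has a least upper bound, which we take as \(\rho(T)\).
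\end{proof}

We fix such \(S,\K,\rho\).

\subsection{Tables}\label{sec:tables}
Suppose that \(P\) is \(\sigma\)-complete. A \emph{\(\sigma\)-ideal} is a nonempty subset of \(P\) closed downwards and under countable joins. A \emph{table} is a finite nonempty set \(\Theta\) with equivalence relations \(\sim_a\), for \(a\in P\), such that each
\[
\delta(\theta,\theta')=\{a\in P\mid\theta\sim_a\theta'\}
\]
is a \(\sigma\)-ideal. A \emph{homomorphism} of tables is a map preserving every \(\sim_a\). Two tables can be glued at a point \(\mu\), by putting \(\delta(\theta,\theta')=\delta(\theta,\mu)\cap\delta(\mu,\theta')\) for \(\theta,\theta'\) on different sides.

We may view a table as the set of triples \((\theta,\theta',a)\) with \(\theta\sim_a\theta'\). Any set of triples \emph{generates} a table, by closing under reflexivity, symmetry, transitivity, decreasing \(a\), and countable joins in \(a\). Each of these rules has countably many premises, so every triple of the generated table has a countable well-founded derivation from the generators.

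\begin{lemma}\label{lem:glue}
Let \(\lambda\ne\lambda'\) be points of a table \(\Lambda\), and let \(I=\delta(\lambda,\lambda')\). Every table \(\Xi\) is a substructure of a table \(\Xi^+\) with the following property. Any \(\xi,\xi'\in\Xi\) with \(I\subseteq\delta(\xi,\xi')\) are joined by a finite sequence in which each pair of consecutive terms is the image of \((\lambda,\lambda')\) under a homomorphism \(\Lambda\to\Xi^+\).
\end{lemma}

\begin{proof}
It suffices to treat one pair \(\xi\neq\xi'\). Glue three copies of \(\Lambda\) end to end at their points \(\lambda,\lambda'\), and identify the two free ends with \(\xi\) and \(\xi'\). This gives a cycle of four blocks. Let \(\sim_a\) be the equivalence relation generated by those of the blocks.

If a chain of \(\sim_a\)-steps crosses a copy of \(\Lambda\) from end to end, then \(a\in I\), and so in each block the two junction points are \(\sim_a\)-equivalent. Therefore going round the cycle yields no new equivalence within a block. Two points in different blocks are joined by two routes, and the set of \(a\) for which a given route is a \(\sim_a\)-chain is a \(\sigma\)-ideal. One of the routes crosses a copy of \(\Lambda\), and its \(\sigma\)-ideal is included in that of the other. So the union of the two is a \(\sigma\)-ideal.
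\end{proof}

\subsection{Compact semigroups}\label{sec:semigroups}
Let \(\Sg\) be a compact Hausdorff semigroup in which the maps \(p\mapsto pq\) are continuous. Idempotents are ordered by \(p\le q\) iff \(pq=qp=p\). We use the following facts~\cite[Chapters 1--2]{HS12}. Every right ideal contains an idempotent. There is a least two-sided ideal, whose idempotents are called \emph{minimal}, and below every idempotent there is a minimal one. If \(u\) is a minimal idempotent, then no idempotent is strictly below \(u\), and \(u\Sg\) is a minimal right ideal.

\section{The forcing notions}\label{sec:forcing}

\subsection{Systems of words}
For a partial function \(w\) on \(S\times\omega\) and \(T\subseteq S\), let \(w\res T\) be its restriction to \(T\times\omega\). For \(w,w'\) defined on the same set, \(w\equiv_T w'\) means \(w\res T=w'\res T\).

\begin{definition}
A \emph{system} \(\W\) consists of a nonempty \(D\in\K\), its \emph{domain}; finite sets \(E_0\subsetneq E_1\subsetneq\cdots\) with union \(D\times\omega\), its \emph{levels}; and, for \(s\le t\), nonempty sets \(W_{s,t}\) of functions \(E_t\setminus E_s\to2\), its \emph{words from \(s\) to \(t\)}. We require that if \(v\in W_{r,s}\) and \(w\in W_{s,t}\), then the concatenation \(vw=v\cup w\) is in \(W_{r,t}\). Words starting at \(0\) are called \emph{nodes}.

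A system \(\W'\) \emph{refines} \(\W\) if \(D\subseteq D'\) and there are \(n_0<n_1<\cdots\) such that \(E'_s\cap(D\times\omega)=E_{n_s}\), and \(w\res D\in W_{n_s,n_t}\) for all \(w\in W'_{s,t}\). The \emph{tail} \(\W/t\) is obtained by deleting the levels before \(E_t\).
\end{definition}

Note that a word need not be a concatenation of shorter words.

Let \(T_0,T_1\in\K(D)\) and \(s<N\). A \emph{\((T_0,T_1)\)-bridge from \(s\) to \(N\)} consists of a set \(T\in\K(D)\) with \(\rho(T)\le\rho(T_0),\rho(T_1)\), a word \(o\in W_{s,N}\), and maps \(H_1,H_2\) sending \(W_{N,t}\) into \(W_{s,t}\) for every \(t>N\), such that
\begin{equation}\label{eq:bridge}
ow\equiv_{T_0}H_1(w)\equiv_{T_1}H_2(w),\qquad
w\equiv_Tw'\ \Rightarrow\ H_2(w)\equiv_{T_0}H_2(w').
\end{equation}
Thus, if \(w\equiv_Tw'\), we can go from \(ow\) to \(ow'\) in five steps, each preserving the restriction to \(T_0\) or to \(T_1\). We can decrease \(s\) by prefixing a fixed word to \(o\) and to all \(H_i(w)\). We can increase \(N\) by passing to \(ov\) and \(w\mapsto H_i(vw)\) for a fixed word \(v\).

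A \emph{partition} of \(D\) will mean a finite partition into members of \(\K\). Given a table \(\Theta\) and a partition \(\T\), a map \(\gamma\colon\Theta\to W_{s,t}\) \emph{respects} \(\T\) if
\[
\theta\sim_{\rho(T)}\theta'\ \Rightarrow\ \gamma(\theta)\equiv_T\gamma(\theta')\qquad\text{for all }T\in\T.
\]
It is \emph{faithful} for \(\T\) if the converse implications hold as well. In either case the same is true when \(T\) is a union of members of \(\T\), so both properties pass to coarser partitions.

Consider the following properties of a system.
\begin{itemize}
\item[(N)] If \(T,T'\in\K(D)\) and \(\rho(T')\nleq\rho(T)\), then for every \(s\) there are words \(w\equiv_Tw'\) starting at \(s\) with \(w\not\equiv_{T'}w'\).
\item[(M)] For all \(T_0,T_1\in\K(D)\) and every \(s\) there is a \((T_0,T_1)\)-bridge from \(s\).
\item[(U)] For every table \(\Theta\), partition \(\T\) of \(D\) and \(s\), there are \(t>s\) and a map \(\Theta\to W_{s,t}\) faithful for \(\T\).
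\end{itemize}
Property (U) is considered only for \(\sigma\)-complete \(P\). It implies (N): use the two-point table with \(\delta(0,1)={\downarrow}\rho(T)\). The pairs \((T,T')\), \((T_0,T_1)\), \((\Theta,\T)\) above are called \emph{tasks}. Only the relations \(\sim_{\rho(T)}\) with \(T\in\T\) matter in a task \((\Theta,\T)\), so for a given \(D\) there are essentially only countably many tasks. It is enough to fulfil each task for infinitely many \(s\). All three properties are preserved when we keep only an infinite set of levels.

\begin{definition}
The forcing \(\bP\) consists of the pairs \((\tau,\W)\), where \(\W\) is a system satisfying (N) and (M), and \(\tau\colon E_0\to2\). For \(\sigma\)-complete \(P\), the forcing \(\bQ\) is defined in the same way from (U). In both, \((\tau',\W')\le(\tau,\W)\) if \(\W'\) refines \(\W\) and \(\tau'\res D=\tau z\) for a node \(z\) of \(\W\).
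\end{definition}

The rest of this section applies to both forcings. Systems with the relevant properties are called \emph{admissible}. For \(q=(\tau,\W)\) and \(z\in W_{0,t}\) let \(q_z=(\tau z,\W/t)\). If \(q'\le q\) and \(z'\) is a node of \(q'\) of level \(t\), then \(q'_{z'}\le q_z\) for a node \(z\) of \(q\) of level at least \(t\).

\subsection{Fusion}
Let \(\V\) be a system with domain \(D^-\), and let \(D^-\subseteq D\in\K\). A \emph{free extension} of \(\V\) to \(D\) is obtained by choosing levels \(E_t\) in \(D\times\omega\) whose traces on \(D^-\times\omega\) are the corresponding levels of \(\V\), and taking as words all \(w\colon E_t\setminus E_s\to2\) such that \(w\res D^-\) is a word of \(\V\). Any finite set with the correct trace can serve as \(E_0\).

\begin{lemma}\label{lem:free}
Free extensions of admissible systems are admissible.
\end{lemma}

\begin{proof}
(N). If \(\rho(T'\cap D^-)\nleq\rho(T)\), apply (N) in \(\V\) to \(T\cap D^-\) and \(T'\cap D^-\), and extend the two words by zeros. Otherwise \(\rho(T'\setminus D^-)\nleq\rho(T)\), so there is \(\alpha\in T'\setminus(D^-\cup T)\). Take two words that differ only at one point of \(\{\alpha\}\times\omega\).

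(M). Take a \((T_0\cap D^-,T_1\cap D^-)\)-bridge \(T^-,o^-,H^-_1,H^-_2\) in \(\V\). Put \(T=T^-\cup((T_0\cap T_1)\setminus D^-)\), and extend \(o^-\) by zeros to \(o\). On \(D^-\), let \(H_i(w)\) be \(H_i^-(w\res D^-)\). Off \(D^-\), let \(H_1(w)\) agree with \(ow\) on \(T_0\), let \(H_2(w)\) agree with \(ow\) on \(T_0\cap T_1\), and let all other values be \(0\).

(U). We may assume that \(D^-\) is a union of members of \(\T\). On \(D^-\) use a faithful map from \(\V\), lengthened by a common word. On each remaining \(T\in\T\) write a code for the \(\sim_{\rho(T)}\)-class of \(\theta\).
\end{proof}

The same proof shows that a system in which all functions are words is admissible, so conditions exist. Observe also that the above formulas for \(H_1,H_2\) make sense, and satisfy~\eqref{eq:bridge}, for all \(w\colon E'\setminus E_N\to2\) such that \(w\res D^-\) is a nonempty word of \(\V\), even if the finite set \(E'\supseteq E_N\) is not a level.

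\begin{lemma}\label{lem:fusion}
Let \(M\prec\Hh_\chi\) be countable, with \(\chi\) large and \(P,S,\K,\rho\in M\). Let \(p\in M\) be a condition, and let \(\mathcal O_t\in M\) be dense open sets, for \(t\in\omega\). There is \(q\le p\) such that \(q_z\) extends a member of \(\mathcal O_t\cap M\) whenever \(z\) is a node of \(q\) of level \(t+1\).
\end{lemma}

\begin{proof}
Let \(p=(\tau,\V_0)\), and fix \(D\in\K\) including \(M\cap S\). List the relevant tasks for \(D\), each infinitely often. We construct the levels \(E_t\) of a system \(\W\) with domain \(D\), beginning with \(E_0=\operatorname{dom}\tau\). At step \(t\) we create finitely many \emph{generators}, each a function on \(E_{t+1}\setminus E_s\) for some \(s\le t\). The words of \(\W\) will be the concatenations of generators. We also construct admissible systems \(\V_t\in M\), with domains \(D_t\), such that:
\begin{itemize}
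\item \(\V_{t+1}\) refines \(\V_t\), and the initial level of \(\V_t\) is \(E_t\cap(D_t\times\omega)\);
\item if a generator starts at \(s\), its restriction to \(D_s\) is a word of \(\V_s\).
\end{itemize}
Step \(t\) has three parts.

First, take a free extension of \(\V_t\) to \(D\) with initial level \(E_t\), and fulfil the \(t\)-th task in it, starting at that level, as in Lemma~\ref{lem:free}. We may suppose that the witness ends at a level \(E'\) containing the \(t\)-th point of \(D\times\omega\). According to the type of the task, declare \(w\) and \(w'\), or the word \(o\) of the bridge, or the values of the faithful map, to be \emph{provisional} generators.

Second, go through the steps \(s<t\) at which a bridge was chosen, in decreasing order. Let \(H_1,H_2\) be the maps of that bridge, and let \(v_s\) be the function appended in the third part of step \(s\). For every concatenation \(w\colon E'\setminus E_{s+1}\to2\) of generators and provisional generators, declare \(H_1(v_sw)\) and \(H_2(v_sw)\) provisional as well. They are defined by the observation preceding the lemma.

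Third, take in \(M\) a free extension \(\V'\) of the appropriate tail of \(\V_t\), with initial level \(E'\cap M\). Treat the finitely many \(\sigma\colon E'\cap M\to2\) one after another, each time extending into \(\mathcal O_t\). We obtain a refinement \(\V_{t+1}\in M\) of \(\V'\), with initial level \(E''\), and a function \(v_t\colon E''\setminus E'\to2\) that restricts to a word of \(\V'\), such that \((\sigma\cup v_t,\V_{t+1})\in\mathcal O_t\) for all \(\sigma\). Put \(E_{t+1}=E'\cup E''\). Since \(D_{t+1}\subseteq M\), its trace on \(D_{t+1}\times\omega\) is \(E''\). The generators of step \(t\) are the provisional ones followed by \(v_t\).

Tasks of types (N) and (U) are fulfilled in \(\W\) by the first part. A bridge chosen at step \(s\) gives a bridge of \(\W\) from \(s\) to \(s+1\), with word \(ov_s\) and maps \(wv_t\mapsto H_i(v_sw)v_t\). These maps are defined on all of \(W_{s+1,t+1}\) because of the order followed in the second part. So \(\W\) is admissible. Since \(\W/t\) refines \(\V_t\) for every \(t\), the condition \(q=(\tau,\W)\) is as required.
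\end{proof}

Let \(\mathcal O_t\) be the intersection of the first \(t\) dense open sets in \(M\). Every extension of \(q\) is compatible with conditions \(q_z\) of arbitrarily high level, so \(q\) is \(M\)-generic. Hence \emph{\(\bP\) and \(\bQ\) are proper}. For \(\bQ\), every generator in the proof goes from one level to the next. So the finitely many \(q_z\) of any given level are predense below \(q\), and therefore \emph{\(\bQ\) is \(\omega^\omega\)-bounding}.

\subsection{Supports of names}
Let \(y\) be the union of the first components of the conditions in the generic filter. By Lemma~\ref{lem:free} it is a function \(S\times\omega\to2\). For \(T\in\K\), let \(y_T\) be the real coding \(y\res T\) through a fixed enumeration of \(T\times\omega\), with \(y_\emptyset=0\).

\begin{lemma}\label{lem:nonred}
If \(\rho(T')\nleq\rho(T)\), it is forced that \(y_{T'}\notin\Ll[y_T]\).
\end{lemma}

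\begin{proof}
Suppose that \(q\) forces \(y_{T'}\) to be the \(\nu\)-th real of \(\Ll[y_T]\). We may assume that its domain includes \(T\cup T'\). By (N) there are nodes \(z\equiv_Tz'\) with \(z\not\equiv_{T'}z'\). Interchanging \(0\) and \(1\) at the finitely many places where \(z,z'\) differ is an automorphism of the forcing, and it takes \(q_z\) to \(q_{z'}\). A generic filter containing \(q_z\) and its image both contain \(q\). They give the same \(y_T\) and different \(y_{T'}\), a contradiction.
\end{proof}

Consequently, the assignment \(\rho(T)\mapsto[y_T]_{\mathrm c}\) is an isomorphism of \(P\) onto \(\Dc\) as soon as the following are forced:
\begin{gather}
\text{for every real \(f\) there is \(T\in\K\) with }f\eqc y_T,\label{eq:onto}\\
\rho(T)\le\rho(T')\ \Rightarrow\ y_T\leqc y_{T'}.\label{eq:order}
\end{gather}

Let \(f\) be a name for a real. A condition \(q\) \emph{reads} \(f\) if, for every node \(z\) of level \(t\), the condition \(q_z\) decides \(f\res t\). We denote the value by \(F(z)\in2^t\); thus \(F(z)\subseteq F(zw)\). By Lemma~\ref{lem:fusion}, the conditions that read \(f\) form a dense open set.

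Suppose that \(q\), with domain \(D\), reads \(f\). We say that \(T\in\K(D)\) \emph{supports \(f\) on \(q\)} if there are no nodes \(z\equiv_Tz'\) such that \(q_z\) and \(q_{z'}\) force different values of some \(f(k)\). Since a common word can be appended to both nodes, this is equivalent to
\[
z\equiv_Tz'\ \Rightarrow\ F(z)=F(z').
\]
Likewise, \(T\) supports \(f\) on \(q_z\) iff \(F(zw)=F(zw')\) whenever \(w\equiv_Tw'\). A support remains a support on stronger conditions, and \(D\) itself is always a support.

We call \(T^*\) a \emph{minimal support} of \(f\) on \(q\) if it supports \(f\) on \(q\), and no \(T\) with \(\rho(T)<\rho(T^*)\) supports \(f\) on any \(q'\le q\). As \(P\) is well-founded, the conditions on which \(f\) has a minimal support are dense. This is our only use of well-foundedness.

\section{Countably complete semi-lattices}\label{sec:complete}

In this section \(P\) is \(\sigma\)-complete and the forcing is \(\bQ\). A system is a \emph{product} if every word is a concatenation of \emph{letters}, that is, of words from a level to the next.

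\begin{lemma}\label{lem:split}
Let \(T^*\) be a minimal support of \(f\) on \(q=(\tau,\W)\), and let \(a^*=\rho(T^*)\). Let \(z\) be a node of level \(s\), \(\T\) a partition of \(D\), and \(\theta\not\sim_{a^*}\theta'\) points of a table \(\Theta\). Then there are \(t\) and \(\gamma\colon\Theta\to W_{s,t}\) respecting \(\T\) such that \(F(z\gamma(\theta))\ne F(z\gamma(\theta'))\).
\end{lemma}

\begin{proof}
Suppose not. By refining \(\T\) we may assume that \(T^*\) is a union of its members. Let \(\Lambda\) be \(\Theta\) with a new point \(\lambda'\) glued to \(\theta'\), where \(\delta(\theta',\lambda')={\downarrow}a^*\). Put \(\lambda=\theta\) and \(I=\delta(\lambda,\lambda')\). Every element of \(I\) is strictly below \(a^*\). Since \(T^*\) supports \(f\), our assumption gives
\begin{equation}\label{eq:nosplit}
F(z\gamma(\lambda))=F(z\gamma(\lambda'))\quad\text{for all \(\gamma\colon\Lambda\to W_{s,t}\) respecting \(\T\).}
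\end{equation}

We claim that there is \(b\in I\) with the following property. For every table \(\Xi\) and partition \(\T'\) of \(D\), there is a table \(\Xi'\) on the same set, with the same relations \(\sim_{\rho(T)}\) for \(T\in\T'\), in which \(I\subseteq\delta(\xi,\xi')\) whenever \(\xi\sim_b\xi'\) holds in \(\Xi\).

To find \(b\), consider the countably many data consisting of a number \(n\), a partition \(\T'\), and equivalence relations \(Z\) and \(Z_T\), for \(T\in\T'\), on \(n\). For each datum, form the table generated by \(Z\times I\) and the sets \(Z_T\times\{\rho(T)\}\). If it contains a triple \((\xi,\xi',\rho(T))\) with \((\xi,\xi')\notin Z_T\), fix a countable derivation of one such triple. Let \(b\) be the join of all elements of \(I\) occurring in these derivations. Given \(\Xi\) and \(\T'\), take the datum in which \(Z_T\) is \(\sim_{\rho(T)}\) and \(Z\) is \(\sim_b\). A derivation fixed for this datum would be valid in \(\Xi\), which is impossible. So the generated table serves as \(\Xi'\).

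Choose \(\alpha\notin D\) with \(\rho(\{\alpha\})=b\). List with infinite repetitions the tasks \((\Xi_k,\T_k\cup\{\{\alpha\}\})\) for \(D\cup\{\alpha\}\) in which \(\T_k\) refines \(\T\). Form \(\Xi_k'\) as above, and then \((\Xi'_k)^+\) by Lemma~\ref{lem:glue}. By (U) there are \(s=n_0<n_1<\cdots\) and maps \(\gamma_k\colon(\Xi'_k)^+\to W_{n_k,n_{k+1}}\) faithful for \(\T_k\). Define a product system \(\W'\) with domain \(D\cup\{\alpha\}\) and initial level \(E_s\). For each \(\xi\in\Xi_k\) it has a \(k\)-th letter, consisting of \(\gamma_k(\xi)\) on \(D\) and a code for the \(\sim_b\)-class of \(\xi\) in \(\Xi_k\) on \(\{\alpha\}\). These letters fulfil the \(k\)-th task, so \(q'=(\tau z,\W')\) is a condition below \(q\).

Take a node \(x\) of \(q'\), and replace its \(k\)-th letter, given by \(\xi\), with the letter given by some \(\xi'\sim_b\xi\). For every homomorphism \(h\colon\Lambda\to(\Xi'_k)^+\), the map \(\gamma_k\circ h\), preceded and followed by the other letters of \(x\res D\), respects \(\T\). By Lemma~\ref{lem:glue} and~\eqref{eq:nosplit}, the replacement does not change \(F(z(x\res D))\). Changing one letter at a time, we see that \(\{\alpha\}\) supports \(f\) on \(q'\). As \(b<a^*\), this contradicts minimality.
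\end{proof}

\begin{proposition}\label{prop:Q}
\(\bQ\) forces that \(\Dc\cong P\), and that whenever \(x\leqc x'\) there is a continuous \(\Phi\colon2^\omega\to2^\omega\) coded in \(\Ll\) with \(x=\Phi(x')\).
\end{proposition}

\begin{proof}
It suffices to prove \eqref{eq:onto} and \eqref{eq:order} with all reductions given by such maps. If \(q'\) is a condition whose system is a product, let \([q']\subseteq2^{D\times\omega}\) be the compact set of points obtained by following \(\tau\) with one letter from each level. Then \(q'\) forces \(y\res D\in[q']\).

Let \(T^*\) be a minimal support of \(f\) on \(q\), and let \(a^*=\rho(T^*)\). We build a product \(q'\le q\) with the same domain. List with infinite repetitions the tasks \((\Theta,\T)\) in which \(T^*\) is a union of members of \(\T\). The \(k\)-th letters will be the values of a map \(\gamma\) fulfilling the \(k\)-th task, such that
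\begin{equation}\label{eq:sepQ}
F(z\gamma(\theta))\ne F(z'\gamma(\theta'))
\end{equation}
whenever \(\theta\not\sim_{a^*}\theta'\) and \(z,z'\) are nodes of \(q'\) of level \(k\).

Begin with any faithful \(\gamma\). Appending a map that respects \(\T\) preserves faithfulness and the inequalities already obtained, so we may treat one instance of~\eqref{eq:sepQ} at a time. Glue two copies of \(\Theta\) at \(\theta'\), and let \(\theta^1,\theta^2\) be the copies of \(\theta\). Then \(\theta^1\not\sim_{a^*}\theta^2\). Lemma~\ref{lem:split}, at the node \(z\gamma(\theta)\), gives \(\gamma'\) such that the two values \(F(z\gamma(\theta)\gamma'(\theta^i))\) are different. One of them differs from \(F(z'\gamma(\theta')\gamma'(\theta'))\). Append the restriction of \(\gamma'\) to the corresponding copy of \(\Theta\).

Now \(F\) induces a continuous map \(\bar F\colon[q']\to2^\omega\), and \(q'\) forces \(f=\bar F(y\res D)\). By~\eqref{eq:sepQ}, and because \(T^*\) supports \(f\), we have \(\bar F(x)=\bar F(x')\) iff \(x\res T^*=x'\res T^*\). By compactness, each of \(\bar F(x)\) and \(x\res T^*\) is a continuous function of the other. These functions extend continuously to the whole Cantor space. This proves~\eqref{eq:onto}.

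For~\eqref{eq:order}, extend a given condition to a product \(q'\) whose letters are given by maps faithful for partitions in which \(T\) and \(T'\) are unions of members. Letters that agree on \(T'\) then agree on \(T\). So on \([q']\) the restriction to \(T\) is a continuous function of the restriction to \(T'\).
\end{proof}

\begin{proposition}\label{prop:cc}
If \(|{\downarrow}a|\le\aleph_1\) for all \(a\in P\), then \(\bQ\) has the \(\aleph_2\)-chain condition.
\end{proposition}

\begin{proof}
Given conditions \(q_\nu\), for \(\nu<\omega_2\), choose countable \(M_\nu\prec\Hh_\chi\) containing \(q_\nu,P,S,\K,\rho\). By \(\CH\) we may assume that the sets \(M_\nu\cap(S\cup P)\) form a \(\Delta\)-system with root \(X\), and that the structures \((M_\nu,\in,q_\nu,P,S,\K,\rho,x)_{x\in X}\) are isomorphic. The domains of the \(q_\nu\) then form a \(\Delta\)-system, whose root \(R\) belongs to \(\K\). Let \(r=\rho(R)\). As \(|{\downarrow}r|\le\aleph_1\), some \(M=M_\nu\) satisfies \(M\cap{\downarrow}r\subseteq X\). Let \(j\) be an isomorphism of this structure onto another one of them, and let \(q_\nu=(\tau,\W)\) have domain \(D\).

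The map \(j\) fixes \(R\) and \(M\cap{\downarrow}r\) pointwise. Also \(\K(D)\subseteq M\), and \(j(\rho(T))=\rho(j(T))\) for \(T\in\K(D)\). Consider the system \(\mathcal Z\) with domain \(D\cup j(D)\), levels \(E_t\cup j(E_t)\), and words
\[
w\cup j(w'),\qquad\text{where \(w,w'\in W_{s,t}\) and \(w\equiv_Rw'\).}
\]
If \(\mathcal Z\) satisfies (U), then \((\tau\cup j(\tau),\mathcal Z)\) extends both \(q_\nu\) and \(j(q_\nu)\), and we are done.

It suffices to consider a table \(\Theta\subseteq\omega\) and a partition of the form \(\T\cup j(\T)\), where \(\T\) partitions \(D\) and \(R\) is a union of members of \(\T\). Let \(\Theta^*\) be the table on \(\Theta\times2\) generated by the following triples, with \(T\in\T\):
\begin{align*}
&((\theta,0),(\theta',0),\rho(T))&&\text{if }\theta\sim_{\rho(T)}\theta',\\
&((\theta,1),(\theta',1),\rho(T))&&\text{if }\theta\sim_{\rho(j(T))}\theta',\\
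&((\theta,0),(\theta,1),r).
\end{align*}
The table \(\Theta\) need not be in \(M\), but this finite set of generators is. For \(a\in P\cap M\), call \(((\theta,i),(\theta',i'),a)\) \emph{sound} if one of the following holds:
\begin{itemize}
\item \(i=i'=0\) and \(\theta\sim_a\theta'\);
\item \(i=i'=1\) and \(\theta\sim_{j(a)}\theta'\);
\item \(i\ne i'\), \(a\le r\) and \(\theta\sim_a\theta'\).
\end{itemize}
The generators are sound. Every instance in \(M\) of a rule from Section~\ref{sec:tables} preserves soundness. For transitivity we use that \(j(a)=a\) when \(a\le r\), and for joins that \(j(\bigvee A)=\bigvee j[A]\) when \(A\in M\) is countable. By elementarity, every triple of \(\Theta^*\) with \(a\in M\) has a countable derivation in \(M\), all of whose steps are in \(M\). So every such triple is sound.

It follows that on each of \(\Theta\times\{0\}\) and \(\Theta\times\{1\}\) the relations \(\sim_{\rho(T)}\) of \(\Theta^*\), for \(T\in\T\), are exactly the ones prescribed above. If \(\gamma\colon\Theta^*\to W_{s,t}\) is faithful for \(\T\), then \(\gamma(\theta,0)\equiv_R\gamma(\theta,1)\), and \(\theta\mapsto\gamma(\theta,0)\cup j(\gamma(\theta,1))\) is faithful for \(\T\cup j(\T)\).
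\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
Assume (a). The forcing \(\bQ\) is proper and has the \(\aleph_2\)-chain condition, so it preserves cofinalities. Proposition~\ref{prop:Q} gives (b).

Since \(\bQ\) is \(\omega^\omega\)-bounding and the irrationals are homeomorphic to \(\omega^\omega\), each \(x_i\in\R\) in the extension lies in a compact zero-dimensional set \(K_i\subseteq\R\) coded in \(\Ll\). In \(\Ll\), these sets and their finite products are homeomorphic to retracts of \(2^\omega\). So if \(x_0\in\Ll[x_1,\dots,x_n]\), Proposition~\ref{prop:Q} yields a continuous map \(K_1\times\dots\times K_n\to K_0\), coded in \(\Ll\), taking \((x_1,\dots,x_n)\) to \(x_0\). Extend it to \(\R^n\) by Tietze's theorem in \(\Ll\).
\end{proof}

\section{Arbitrary well-founded semi-lattices}\label{sec:general}

We now drop \(\sigma\)-completeness and force with \(\bP\). Bridges turn minimal supports into least ones.

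\begin{lemma}\label{lem:least}
If \(T^*\) is a minimal support of \(f\) on \(q\), then
\begin{equation}\label{eq:least}
\text{every \(T\) that supports \(f\) on some \(q'\le q\) satisfies }\rho(T^*)\le\rho(T).
\end{equation}
\end{lemma}

\begin{proof}
Take a \((T,T^*)\)-bridge of \(q'\) from \(0\), with set \(T'\) and word \(o\). By~\eqref{eq:bridge}, \(T'\) supports \(f\) on \(q'_o\). Since \(\rho(T')\le\rho(T^*)\), minimality gives \(\rho(T^*)=\rho(T')\le\rho(T)\).
\end{proof}

\begin{proposition}\label{prop:main}
Suppose that \(T^*\) supports both \(f\) and \(f'\) on \(q\), and that~\eqref{eq:least} holds for \(f\). Then some \(q'\le q\) forces \(f'\leqc f\).
\end{proposition}

Let us first see that this suffices.

\begin{proof}[Proof of Theorem~\ref{th:A}]
We prove (a)\(\Rightarrow\)(c). If \(T'\subseteq T^*\), then \(T^*\) supports \(y_{T'}\) on every condition that reads \(y_{T'}\) and whose domain includes \(T^*\). If moreover \(\rho(T')=\rho(T^*)\), then~\eqref{eq:least} holds for \(y_{T'}\), by (N).

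Thus~\eqref{eq:order} follows from Proposition~\ref{prop:main} with \(f=y_{T'}\), \(f'=y_T\) and \(T^*=T\cup T'\). For~\eqref{eq:onto}, take a minimal support \(T^*\) of \(f\) on a condition that also reads \(y_{T^*}\). Apply the proposition to the pair \((f,y_{T^*})\), using Lemma~\ref{lem:least}, and then to the pair \((y_{T^*},f)\). So the proper forcing \(\bP\) forces \(\Dc\cong P\). If \(|P|\le\aleph_1\), then \(S=\omega_1\) and \(|\bP|=\aleph_1\) by \(\CH\), so all cofinalities are preserved.
\end{proof}

The rest of the section proves Proposition~\ref{prop:main}. We want to refine \(q\) so that nodes which differ on \(T^*\) give different values to \(f\). To maintain a bridge, however, we must keep adding words that start at an old level, and the values of \(f\) on the resulting nodes could spoil earlier separations. We shall predict these values by ultrafilter limits, and separate from the predictions in advance.

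\subsection{Ultrafilters on words}
Let \(q=(\tau,\W)\) have domain \(D\), and let \(F,F'\) be the readings of \(f,f'\). Call \(T\in\K(D)\) \emph{saturated} if \(T^*\subseteq T\) or \(\rho(T^*)\nleq\rho(T)\). Every \(T\) is included in a saturated set with the same value of \(\rho\). So it is enough to verify (N) and (M) for saturated \(T,T_0,T_1\).

Choose successive bridges, each from the level at which the preceding one ends, so that each pair \((T_0,T_1)\) is used infinitely often. Discard all other levels. We may thus assume that there are words \(o_s\in W_{s,s+1}\) such that each pair \((T_0,T_1)\) has, for infinitely many \(s\), a bridge from \(s\) to \(s+1\) with word \(o_s\). If \(v\) ends at \(s\) and \(w\) starts at \(s'\ge s\), put
\[
v\cdot w=v\,o_s\cdots o_{s'-1}\,w .
\]
This partial operation is associative. A function defined on words starting at \(s\) is applied to words starting later by padding them on the left in the same way.

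Let \(\Gamma\) be a finite graph whose edges are labelled by members of \(\K(D)\). A \emph{\(\Gamma\)-block} is a family \(e=(e_i)_{i\in\Gamma}\) of nonempty words between the same two levels, such that \(e_i\equiv_Te_{i'}\) whenever \(i,i'\) are joined by an edge labelled \(T\). Blocks are multiplied coordinatewise. Let \(\Sg_\Gamma\) be the set of ultrafilters on the \(\Gamma\)-blocks that contain, for each \(s\), the set of blocks starting after \(s\). It is a semigroup as in Section~\ref{sec:semigroups} (see~\cite{BBH94}), with product determined by
\[
\lim_{e\to pp'}\varphi(e)=\lim_{e\to p}\lim_{e'\to p'}\varphi(e\cdot e')
\]
for maps \(\varphi\) into compact Hausdorff spaces. Write \(\Sg\) for the semigroup of the one-point graph. The coordinate maps \(p\mapsto p_i\) and the diagonal map \(\Delta\colon\Sg\to\Sg_\Gamma\) are homomorphisms. \emph{Fix a minimal idempotent \(u\in\Sg\).}

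A \emph{colouring at \(n\)} is a map \(c\) from the nonempty words starting at \(n\) to \(2^\omega\) such that
\[
c(w)=\lim_{v\to u}c(w\cdot v)\quad\text{for all }w.
\]
Its \emph{value} is \([c]=\lim_{v\to u}c(v)\), and we set \(c(\emptyset)=[c]\). Padding a word on the right with the \(o_s\) does not change its colour. If \(g\in W_{n,n'}\), then \(c_g(w)=c(g\cdot w)\) is a colouring at \(n'\), with value \(c(g)\).

Since \(u\) is idempotent, any map \(\varphi\) into \(2^\omega\) yields a colouring \(w\mapsto\lim_{v\to u}\varphi(w\cdot v)\), whose value is \(\lim_{w\to u}\varphi(w)\). In particular, extending finite sequences by zeros, we get a colouring at \(0\),
\[
c^0(z)=\lim_{v\to u}F(z\cdot v).
\]
We have \(F(z)\subseteq c^0(z)\), and \(c^0(z)=c^0(z')\) whenever \(z\equiv_{T^*}z'\).

The first lemma finds a bridge whose effect on given colourings can be undone.

\begin{lemma}\label{lem:open}
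Let \(T_0,T_1\in\K(D)\), and let \(\Gamma\) be the path \(0,1,2\) with edges labelled \(T_0,T_1\). Let \(\C\) be a finite set of colourings at \(n\), and \(m\in\omega\). There are a \((T_0,T_1)\)-bridge from \(n\) to some \(n'\), with word \(g\) and maps \(H_1,H_2\), and an \(\eta\in\Sg_\Gamma\) with \(\eta_0=u\), such that
\[
c(g)\approx_m[c]\quad\text{and}\quad[\partial_ic]\approx_m[c]\qquad(c\in\C,\ i=1,2).
\]
Here \(\partial_ic\) is the colouring at \(n'\) given by
\(\partial_ic(w)=\lim_{v\to u}\lim_{e\to\eta}c(H_i(w\cdot v)\cdot e_i)\).
\end{lemma}

\begin{proof}
Let \(\mathcal U\) be a nonprincipal ultrafilter on the set of those \(s\) for which there is a \((T_0,T_1)\)-bridge from \(s\) to \(s+1\) with word \(o_s\). Let \(H^s_1,H^s_2\) be its maps. Define
\[
\xi=\lim_{s\to\mathcal U}\lim_{w\to u}\bigl(o_s\cdot w,\,H^s_1(w),\,H^s_2(w)\bigr)\in\Sg_\Gamma .
\]
Since \(v\cdot(o_s\cdot w)=v\cdot w\), we have \(u\xi_0=uu=u\).

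Choose an idempotent \(p=\Delta(u)\xi\Delta(u)\zeta\) in the right ideal \(\Delta(u)\xi\Delta(u)\Sg_\Gamma\), and let \(\eta=\Delta(u)\zeta\Delta(u)\). Each \(p_i\) is an idempotent in the minimal right ideal \(u\Sg\). So \(u\in p_i\Sg\), and hence \(p_iu=u\). This says that \(u\xi_i\eta_i=u\) for \(i=0,1,2\). In particular \(\eta_0=u\eta_0=u\xi_0\eta_0=u\). For \(i=1,2\) and \(c\in\C\) we get
\[
[c]=\lim_{v_0\to u}\lim_{s\to\mathcal U}\lim_{w\to u}\lim_{e\to\eta}c\bigl(v_0\cdot H^s_i(w)\cdot e_i\bigr).
\]
Choose \(v_0\), and then \(s\), so that for all these \(c\) and \(i\) both \(c(v_0)\) and the inner double limit are \(\approx_m[c]\). Pad \(v_0\) to a word from \(n\) to \(s\), and prefix it to the bridge at \(s\).
\end{proof}

The second lemma separates values of \(f\) while keeping colours almost unchanged.

\begin{lemma}\label{lem:sep}
Let \(T_0,T_1\) be saturated and \(m\in\omega\). Let \(I\) be a finite set with two partitions, into \emph{rows} and into \emph{columns}. For \(\iota\in I\) let \(h_\iota\) be nonempty words, all ending at the same level. Let \(\C_\iota\) be a finite set of colourings at the level where \(h_\iota\) starts, and \(Z_\iota\) a finite set of nodes ending there. Then there are words \(e_\iota\), all between the same two levels, such that the following hold for \(g_\iota=h_\iota\cdot e_\iota\).
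\begin{enumerate}
\item \(e_\iota\equiv_{T_0}e_{\iota'}\) if \(\iota,\iota'\) are in the same row, and \(e_\iota\equiv_{T_1}e_{\iota'}\) if they are in the same column.
\item \(c(g_\iota)\approx_mc(h_\iota)\) for \(c\in\C_\iota\).
\item Suppose that \(\iota,\iota'\) are in different columns and \(T^*\nsubseteq T_0\), or in different rows and \(T^*\nsubseteq T_1\). Then \(c^0(zg_\iota)\ne c(g_{\iota'})\) for all \(z\in Z_\iota\) and \(c\in\C_{\iota'}\).
\end{enumerate}
Given \(T'\in\K(D)\) with \(\rho(T')\nleq\rho(T_0)\), we can also ensure that \(e_\iota\not\equiv_{T'}e_{\iota'}\) whenever \(\iota,\iota'\) are in the same row and different columns.
\end{lemma}

\begin{proof}
For a large \(k\), let \(\Gamma\) be the graph on \(k\times k\) in which \((j,l),(j,l')\) are joined with label \(T_0\), and \((j,l),(j',l)\) with label \(T_1\). Take a minimal idempotent \(\varepsilon\le\Delta(u)\) in \(\Sg_\Gamma\). Its coordinates are idempotents below \(u\), so they all equal \(u\). Hence \(\varepsilon\)-almost all blocks \(e\) satisfy
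\begin{equation}\label{eq:g1}
c(h_\iota\cdot e_{jl})\approx_mc(h_\iota)\quad\text{for all \(\iota,j,l\) and \(c\in\C_\iota\).}
\end{equation}

Suppose that \(T^*\nsubseteq T_0\), and fix \(j\) and \(l\ne l'\). Let \(J\) consist of the \(p\in\Sg_\Gamma\) such that, for any nodes \(z,z'\) of the same level, \(p\)-almost all \(e\) satisfy \(F(z\cdot e_{jl})\ne F(z'\cdot e_{jl'})\). The set \(J\) is closed under multiplication on the right by elements of \(\Sg_\Gamma\), because \(F\) is monotone. It is closed under multiplication on the left, because \(z,z'\) are arbitrary.

To see that \(J\ne\emptyset\), it suffices by compactness to treat finitely many pairs \((z,z')\) with one block starting arbitrarily late. Begin with any late block \(e\), and treat the pairs successively. Put \(x=z\cdot e_{jl}\) and \(x'=z'\cdot e_{jl'}\). By saturation and~\eqref{eq:least}, \(T_0\) does not support \(f\) on \(q_x\). So there are \(w\equiv_{T_0}w'\) with \(F(xw)\ne F(xw')\). One of these values differs from \(F(x'w')\). Append the corresponding word at all vertices with second coordinate \(l\), and \(w'\) at the others. The result is again a \(\Gamma\)-block.

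Thus \(J\) is a two-sided ideal, and \(\varepsilon\in J\). By this and the symmetric argument, \(\varepsilon\)-almost all \(e\) satisfy, for all \(\iota\) and \(z\in Z_\iota\),
\begin{equation}\label{eq:g2}
\begin{aligned}
T^*\nsubseteq T_0&\ \Rightarrow\ l\mapsto F(zh_\iota\cdot e_{jl})\text{ is injective for each }j,\\
T^*\nsubseteq T_1&\ \Rightarrow\ j\mapsto F(zh_\iota\cdot e_{jl})\text{ is injective for each }l.
\end{aligned}
\end{equation}
If \(T'\) is given and \(l\ne l'\), the ultrafilters containing \(\{e\mid e_{jl}\not\equiv_{T'}e_{jl'}\}\) also form a two-sided ideal, nonempty by (N). So this set too belongs to \(\varepsilon\). Fix a block \(e\) with all these properties.

Assign numbers below \(k\) to the rows and columns, independently and uniformly at random. Let \(e_\iota=e_{jl}\), where \(j,l\) are the numbers of the row and column of \(\iota\). Then (a) holds, and (b) holds by~\eqref{eq:g1}. Consider an instance of (c), say with different columns and \(T^*\nsubseteq T_0\). Varying only the number of the column of \(\iota\) leaves \(c(g_{\iota'})\) fixed, while \(c^0(zg_\iota)\) takes \(k\) different values by~\eqref{eq:g2}. So this instance fails with probability at most \(1/k\). The same bound holds for different rows, and for each instance of the last assertion. The number of instances does not depend on \(k\), so for large \(k\) some assignment works.
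\end{proof}

\subsection{The construction}
We define levels \(0=n_0<n_1<\cdots\). At step \(t\) we create finitely many \emph{generators}. Each is a word of \(\W\) from \(n_s\) to \(n_{t+1}\) for some \(s\le t\), and is said to go from \(s\) to \(t+1\). It is \emph{plain} if \(s=t\). Generators carry their indices, so that two of them are distinguished even if they are equal as words. A \emph{string} is a sequence of consecutive generators. Where a word is expected, a string stands for its concatenation.

There are three kinds of steps.
\begin{itemize}
\item A \emph{splitting} step creates two plain generators.
\item An \emph{opening} step \(s\) creates one plain generator \(g^s\), together with operators \(\partial^s_1,\partial^s_2\) taking colourings at \(n_s\) to colourings at \(n_{s+1}\).
\item A \emph{bridging} step \(t\) serves an opening step \(s<t\). It creates one plain generator, and generators \(g_{x,i}\) from \(s\) to \(t+1\), for all strings \(x\) from \(s+1\) to \(t\) and \(i=1,2\).
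\end{itemize}
The steps are grouped in \emph{rounds}. A round consists of a splitting step, an opening step, and then one bridging step for each opening step made so far, from the latest to the earliest. Each saturated task for (N) is assigned to infinitely many splitting steps, and each saturated task for (M) to infinitely many opening steps.

Let \(c\) be a colouring at \(n_s\), and \(x\) a string from \(s\) to \(t\). Let \(\C(c,x)\) be the finite set of colourings at \(n_t\) obtained from \(c\) as follows. Go through the generators \(g\) of \(x\) in order, each time applying \(d\mapsto d_g\); when \(g\) is the generator \(g^r\) of an opening step, one may apply \(\partial^r_1\) or \(\partial^r_2\) instead. Thus \(c_x\in\C(c,x)\). For a string \(z\) from \(0\) put \(\C(z)=\C(c^0,z)\), and let \(\C_t\) be the union of the \(\C(z)\) over all strings \(z\) from \(0\) to \(t\). We maintain:
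\begin{itemize}
\item[(I\(_t\))] If \(z\not\equiv_{T^*}z'\) are strings from \(0\) to \(t\), then \(c^0(z)\ne[c]\) for all \(c\in\C(z')\).
\end{itemize}
This is vacuous for \(t=0\). Given (I\(_t\)), choose \(m_t\), at least as large as the earlier \(m_s\), so that all these inequalities show in the first \(m_t\) digits. Step \(t\) will satisfy:
\begin{itemize}
\item[(R1)] If \(g\) is a new plain generator and \(c\in\C_t\), then every member of \(\C(c,g)\) has value \(\approx_{m_t}[c]\).
\item[(R2)] If \(t\) is a bridging step serving \(s\), then \(c(g_{x,i})\approx_{m_t}\partial^s_ic(x)\) for all \(c\in\C_s\).
\end{itemize}

Before describing the steps, we record a consequence of these requirements. The \emph{parent} \(x^-\) of a nonempty string \(x\) from \(r\) to \(t+1\) is the following string from \(r\) to \(t\). If the last generator of \(x\) is plain, delete it. If it is \(g_{x',i}\), serving \(s\), replace it by \(g^sx'\). Iterating, we obtain the \emph{ancestors} of \(x\), among which we count \(x\) itself.

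For \(c\in\C_r\), the value of every member of \(\C(c,x)\) is \(\approx_{m_t}\) the value of a member of \(\C(c,x^-)\). In the first case this is (R1). In the second it is (R2), since \(\partial^s_id(x')\) is the value of \((\partial^s_id)_{x'}\in\C(d,g^sx')\). By induction, \(c^0(zx)\approx_{m_s}c^0(z)\) whenever \(z\) ends at \(s\). Likewise, if \(z'\) is the ancestor of \(z''\) ending at \(s\), then every value of a member of \(\C(z'')\) is \(\approx_{m_s}\) a value of a member of \(\C(z')\). The choice of \(m_s\) now gives:
\begin{itemize}
\item[(\(*\))] Let \(z\not\equiv_{T^*}z'\) be strings from \(0\) to \(s\). If \(x\) is any string starting at \(s\), and \(z'\) is an ancestor of \(z''\), then \(c^0(zx)\not\approx_{m_s}[c]\) for all \(c\in\C(z'')\).
\end{itemize}
For \(s\le t\) and strings ending at \(t+1\), statement (\(*\)) is available as soon as step \(t\) satisfies (R1) and (R2). We may therefore use it to verify (I\(_{t+1}\)).

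\smallskip
\emph{Opening step for \((T_0,T_1)\).}
Apply Lemma~\ref{lem:open} to \(\C_t\) and \(m_t\). Let \(g^t\) be the word of the bridge and \(\partial^t_i\) the operators, and keep the bridge and \(\eta\) for later use. The lemma gives (R1). Then (I\(_{t+1}\)) follows from (\(*\)) with \(s=t\).

\smallskip
\emph{Splitting step for \((T,T')\).}
Apply Lemma~\ref{lem:sep} with \(T_0=T_1=T\), \(m=m_t\), and \(I=\{0,1\}\) consisting of one row and two columns. Let \(h_\iota=o_{n_t}\), let \(\C_\iota=\C_t\), and let \(Z_\iota\) be the set of strings from \(0\) to \(t\). We get plain generators \(g_0\equiv_Tg_1\) with \(g_0\not\equiv_{T'}g_1\), and (R1) holds.

Let \(zg_\iota\not\equiv_{T^*}z'g_{\iota'}\). If \(z\not\equiv_{T^*}z'\), this instance of (I\(_{t+1}\)) follows from (\(*\)). Otherwise \(\iota\ne\iota'\) and \(T^*\nsubseteq T\), and it follows from Lemma~\ref{lem:sep}(c).

\smallskip
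\emph{Bridging step serving \(s\).}
Let \(T_0,T_1,T,H_1,H_2,\eta\) be the data of step \(s\). Below, \(x\) ranges over the strings from \(s+1\) to \(t\), and \(i\) over \(\{1,2\}\). Choose a word \(v\) from a suitable \(u\)-large set, and then a block \(e\) from a suitable \(\eta\)-large set, and put
\[
h_*=v\cdot e_0\ \text{ (padded to start at \(n_t\))},\qquad h_{x,i}=H_i(x\cdot v)\cdot e_i .
\]
Since \(\eta_0=u\), we can arrange that \(c(h_*)\approx_{m_t}[c]\) for \(c\in\C_t\). By the definition of \(\partial^s_i\), we can arrange at the same time that \(c(h_{x,i})\approx_{m_t}\partial^s_ic(x)\) for \(c\in\C_s\).

Let \(I\) consist of \(*\) and the pairs \((x,i)\). Its columns are \(\{*\}\) and the sets \(\{(x,1),(x,2)\}\). Its first row consists of \(*\) and all \((x,1)\). Its other rows are the sets \(\{(x,2)\mid x\in Y\}\), where \(Y\) is an \(\equiv_T\)-class. Apply Lemma~\ref{lem:sep} with \(m=m_t\). For \(*\) use \(\C_t\) and the strings from \(0\) to \(t\); for the other indices use \(\C_s\) and the strings from \(0\) to \(s\). The resulting words \(g_*,g_{x,i}\) are the new generators. They satisfy (R1) and (R2). By~\eqref{eq:bridge}, the fact that \(e\) is a block, and Lemma~\ref{lem:sep}(a),
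\begin{equation}\label{eq:newbridge}
g^sxg_*\equiv_{T_0}g_{x,1}\equiv_{T_1}g_{x,2},\qquad x\equiv_Tx'\ \Rightarrow\ g_{x,2}\equiv_{T_0}g_{x',2}.
\end{equation}

We check (I\(_{t+1}\)). Let \(z\not\equiv_{T^*}z'\) end with \(g_\iota\) and \(g_{\iota'}\). If Lemma~\ref{lem:sep}(c) applies to \(\iota,\iota'\), we are done, so suppose that it does not. Call an index \emph{tame} if it is \(*\), or if it is \((x,i)\) with \(g_{x,i}\equiv_{T^*}g^sxg_*\). We claim that one of the following holds:
\begin{enumerate}[label={\upshape(\roman*)}]
\item \(\iota\) and \(\iota'\) are both tame;
\item neither is \(*\), and \(g_\iota\equiv_{T^*}g_{\iota'}\).
\end{enumerate}
This follows from~\eqref{eq:newbridge} by cases. If \(T^*\subseteq T_0\cap T_1\), every index is tame. If \(T^*\) is included in \(T_0\) but not in \(T_1\), then \(\iota,\iota'\) share a row; the first row gives (i) and the others give (ii). If \(T^*\) is included in \(T_1\) but not in \(T_0\), they share a column; the column \(\{*\}\) gives (i) and the others give (ii). If \(T^*\) is included in neither, they share a row and a column, so \(\iota=\iota'\).

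In case (i), \(z\equiv_{T^*}z^-g_*\) and \(z'\equiv_{T^*}(z')^-g_*\). Hence \(z^-\not\equiv_{T^*}(z')^-\) and \(c^0(z)=c^0(z^-g_*)\), and (\(*\)) applies at \(t\). In case (ii), write \(z=z_0g_\iota\) and \(z'=z'_0g_{\iota'}\). Then \(z_0\not\equiv_{T^*}z_0'\), and \(z'_0\) is an ancestor of \(z'\), so (\(*\)) applies at \(s\). This completes the construction.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Let \(\W'\) be the system whose levels are the \(E_{n_t}\) at which a round begins, and whose words are the strings between these levels. It refines \(\W\), and the splitting steps ensure (N).

For (M), let \(s\) be an opening step. Consider the round of \(s\) or a later one, and let \(t\) be its bridging step serving \(s\). The remaining steps of the round serve opening steps before \(s\). So every string from \(s+1\) to the end of the round has the form \(xg_*x_1\), where \(x\) goes from \(s+1\) to \(t\), \(g_*\) is the plain generator of step \(t\), and \(x_1\) consists of the plain generators of the remaining steps. Choose one string for each word, and send \(xg_*x_1\) to \(g_{x,i}x_1\). By~\eqref{eq:newbridge} these maps satisfy~\eqref{eq:bridge} with \(o=g^s\). Moving \(s\) down and \(s+1\) up to levels of \(\W'\), we obtain a bridge of \(\W'\). Thus \(q'=(\tau,\W')\) is a condition below \(q\).

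Now work in \(\Ll[G]\), where \(q'\in G\). For an infinite string \(\beta\) starting at \(0\), let \(F(\beta)\) and \(F'(\beta)\) be the unions of the values of \(F\) and \(F'\) on its initial strings. We claim that
\begin{equation}\label{eq:inj}
F'(\beta)\ne F'(\beta')\ \Rightarrow\ F(\beta)\ne F(\beta').
\end{equation}
Choose initial strings \(z_0\) of \(\beta\) and \(z'_0\) of \(\beta'\) such that \(F'(z_0)\) and \(F'(z'_0)\) are incompatible. Let \(z\) be an initial string of \(\beta\) ending at some \(s\) beyond the ends of both. Let \(z''\) be a long initial string of \(\beta'\), and let \(z'\) be its ancestor ending at \(s\). Taking a parent affects only the last generator, so \(z'\) still begins with \(z'_0\). Hence \(F'(z)\ne F'(z')\). As \(T^*\) supports \(f'\), we get \(z\not\equiv_{T^*}z'\). By (\(*\)), applied to \(c^0_{z''}\in\C(z'')\), we have \(c^0(zx)\not\approx_{m_s}c^0(z'')\) for every initial string \(zx\) of \(\beta\). When \(zx\) and \(z''\) are long enough, this says that \(F(\beta)\not\approx_{m_s}F(\beta')\). So~\eqref{eq:inj} holds.

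By genericity, if \(z\) is a node of \(q'\) and \(q'_z\in G\), then \(q'_{zw}\in G\) for some nonempty word \(w\) of \(\W'\). So there is an infinite string \(\beta\) with \(F(\beta)=f\) and \(F'(\beta)=f'\). The existence of an infinite string \(\beta'\) with \(F(\beta')=f\) is a \(\Sigma^1_1\) statement about \(f\) and a constructible parameter, so there is such a \(\beta'\) in \(\Ll[f]\). By~\eqref{eq:inj}, \(f'=F'(\beta')\in\Ll[f]\).
\end{proof}

\section{Breadth and the size of the continuum}\label{sec:breadth}

An upper semi-lattice has \emph{breadth at most \(n\)} if, among any \(n+1\) of its elements, one is below the join of the others. If \(\Dc\) has breadth at most \(n\), then \(2^{\aleph_0}\le\aleph_{n+1}\), by a theorem of Ditor~\cite{Dit84}. Andretta and Notaro~\cite[\S3]{AN} show that if equality holds as well, then
\begin{equation}\label{eq:star}\tag{\(\star\)}
\text{no proper \(\Sigma_1\)-elementary substructure of \(\Hh_{\omega_1}\) has size \(2^{\aleph_0}\).}
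\end{equation}
They ask whether \(2^{\aleph_0}=\aleph_3\) is consistent with breadth \(2\), with~\eqref{eq:star}, and with the covering property in (c) below for \(n=2\). That property strengthens a theorem of Abraham and Geschke~\cite{AG04}.

\begin{corollary}\label{cor:breadth}
For every \(n\ge1\) there is a cofinality-preserving generic extension of \(\Ll\) in which \(2^{\aleph_0}=\aleph_{n+1}\) and:
\begin{enumerate}
\item \(\Dc\) has breadth exactly \(n\).
\item \eqref{eq:star} holds.
\item In every point of \(\R^{n+1}\), some coordinate is obtained from the others by a continuous function \(\R^n\to\R\) coded in \(\Ll\).
\end{enumerate}
\end{corollary}

\begin{proof}
We use the closure operation behind Kuratowski's free set theorem; compare~\cite{Weh10}. Work in \(\Ll\), and fix bijections \(b_\beta\colon\beta\to|\beta|\) for \(\beta<\omega_{n+1}\). Call \(X\subseteq\omega_{n+1}\) \emph{closed} if:
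\begin{itemize}
\item \(X\cap\omega_2\) is an initial segment of \(\omega_2\);
\item whenever \(\alpha<\beta\in X\), we have \(\alpha\in X\) iff \(b_\beta(\alpha)\in X\);
\item \(X\) contains the supremum of each of its nonempty countable subsets.
\end{itemize}
Intersections of closed sets are closed, and the closure of a set of size at most \(\aleph_1\) has size at most \(\aleph_1\). So the closed sets of size at most \(\aleph_1\), ordered by inclusion, form a \(\sigma\)-complete lattice \(P_n\) of cardinality \(\aleph_{n+1}\). For closed \(X,Y\) and \(2\le k\le n\), the second clause gives
\begin{equation}\label{eq:coh}
X\cap\omega_k=Y\cap\omega_k\ \text{ and }\ \beta\in X\cap Y\cap\omega_{k+1}\quad\Rightarrow\quad X\cap\beta=Y\cap\beta .
\end{equation}

The lattice \(P_n\) is well-founded. In a decreasing sequence, the traces on \(\omega_2\) are ordinals, so they stabilize. Once the traces on \(\omega_k\) are constant, each trace on \(\omega_{k+1}\) is an initial segment of the preceding one by~\eqref{eq:coh}, so these stabilize too.

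Next we count the closed subsets \(X\) of a given \(Y\in P_n\). There are at most \(\aleph_1\) possibilities for \(X\cap\omega_2\). Fix \(X\cap\omega_k\). By~\eqref{eq:coh}, \(X\cap\omega_{k+1}\) is determined by any cofinal subset of it. If it has a countable one, \(\CH\) leaves at most \(\aleph_1\) possibilities. Otherwise it is determined by its supremum, since two such sets with the same supremum have a cofinal intersection by the third clause. This supremum is one of the at most \(\aleph_1\) limit points of \(Y\). Hence \(|{\downarrow}Y|\le\aleph_1\).

Finally, for \(2\le k\le n+1\), among any \(k\) ordinals below \(\omega_k\) one is in the closure of the others. For \(k=2\) this is the first clause. Given \(k+1\) distinct ordinals below \(\omega_{k+1}\), let \(\beta\) be the largest, apply the induction hypothesis to the images of the others under \(b_\beta\), and use the second clause. If \(X_0,\dots,X_n\in P_n\) and no \(X_i\) were below the join of the others, ordinals \(\alpha_i\in X_i\setminus\bigvee_{j\ne i}X_j\) would contradict this. So \(P_n\) has breadth at most \(n\).

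Apply Theorem~\ref{th:B} to \(P_n\). Each degree contains at most \(\aleph_1\) reals, so \(2^{\aleph_0}=\aleph_{n+1}\). The two results quoted above give (a) and (b). Clause (c) follows from (a) and the last assertion of Theorem~\ref{th:B}.
\end{proof}

\section{Open questions}\label{sec:open}

\subsection{Preserving cardinals without countable joins}
The proof of Proposition~\ref{prop:cc} depends on (U). We have no way of amalgamating the bridges of two isomorphic conditions over the common part of their domains. Our results therefore leave the following open when \(|P|\ge\aleph_2\) and \(P\) is not \(\sigma\)-complete.

\begin{question}
In \(\Ll\), let \(P\) be a well-founded \(\sigma\)-directed upper semi-lattice whose principal ideals have size at most \(\aleph_1\). Is \(\Dc\cong P\) in some cofinality-preserving generic extension?
\end{question}

\subsection{Descending sequences}
Groszek~\cite{Gro94} realized the reverse of \(\omega_1+1\), so well-foundedness is not necessary, even for uncountable lattices.

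\begin{question}
Which dual algebraic lattices of size \(\aleph_1\) in \(\Ll\) are isomorphic to \(\Dc\) in a generic extension of \(\Ll\)?
\end{question}

\end{document}
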